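\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{On the Metric Graphs Whose Laplacian Decomposes\\ into One-Dimensional Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all rooted metric graphs whose Laplacian splits into one-dimensional operators in the way known for radial trees and for family preserving graphs. We assume no symmetry and put no restriction on the edge lengths. The graphs in question are those whose branches are built from an interval by repeatedly copying components of annuli. On each branch the summands are truncations of a single Sturm--Liouville operator, with explicit multiplicities. Among spherically symmetric graphs the family preserving property turns out to be necessary as well as sufficient, and we list all graphs that have it. When the distances of the vertices from the root are rationally independent, we show that a decomposition is already forced by isospectrality of balls with sums of one-dimensional operators whose nodes lie at these distances.
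\end{abstract}

\section{Introduction}

Few Laplacians on infinite metric graphs can be analyzed in detail (see \cite{BK} for background). Many of those that can owe this to a separation of variables, in which the distance from a root is the only continuous variable left. The operator then becomes a direct sum of Sturm--Liouville operators.

For radial trees the method is due to Naimark and Solomyak \cite{NS,Sol} and to Carlson \cite{Ca}. In the discrete setting, Breuer and Keller \cite{BrKe} found that cycles need not be an obstacle. They decomposed the Laplacian on strongly path commuting graphs, and singled out the subclass of family preserving graphs, which is defined by the existence of many automorphisms. Breuer and Levi \cite{BL} obtained a decomposition on family preserving metric graphs, with edge lengths that depend only on the generation and are bounded below, and with no edges inside a sphere. For radial antitrees, Kostenko and Nicolussi \cite{KN} independently obtained it without the lower bound and with explicit multiplicities. All of these results give sufficient conditions.

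Our aim is to find every metric graph on which such a decomposition exists. Theorem \ref{main} does so among all connected, locally finite rooted metric graphs. It gives a criterion that can be checked on a given graph, a construction that produces all examples, and a formula for the summands. The class it describes contains graphs with no spherical symmetry. On the other hand, it does not contain all strongly path commuting graphs, so the metric problem has a different answer from the discrete one. We make no use of the discrete decomposition.

We then prove two further converses to the theorem of \cite{BL}. Theorem \ref{fp} says that a spherically symmetric graph has a decomposition only if it is family preserving, and it parametrizes the family preserving graphs by arrays of integers. Theorem \ref{spec} says that for generic lengths one does not need to assume anything about the reducing subspaces, since an equality of spectra is enough.

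\begin{rem}
Several ingredients come from elsewhere. The operation we call cloning is a case of the construction of Barlow and Evans \cite{BE}, and Steinhurst and Teplyaev \cite{ST} showed that this construction splits the Laplacian. The point here is that nothing else produces a decomposition. Condition (P2) below is the orthogonality of partitions used in the design of experiments \cite{Tj}, and the coordinates in Theorem \ref{fp} parallel the description of distributive orthogonal block structures by posets (see \cite{ABC}). Formula \eqref{mult} is the inclusion--exclusion familiar from persistence barcodes (see \cite{OS} for metric graphs). The use of rational independence follows Gutkin and Smilansky \cite{GS}, and Lemma \ref{pencil} is in the spirit of a theorem of Motzkin and Taussky \cite{MT}.
\end{rem}

Section 2 contains the definitions and the three theorems. Theorem \ref{main} is proved in Section 3, except for a point concerning incomplete graphs which is left to the appendix. Theorem \ref{spec} is proved in Section 4. Section 5 treats family preserving graphs and some other examples.

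\section{Definitions and Statement of the Main Results}

\subsection{Some Definitions}

Throughout, $\Gamma$ is a connected, locally finite metric graph with a root vertex $o$, and $|x|=d(o,x)$. The graph may be finite or infinite, it may have loops and multiple edges, and its edge lengths are arbitrary positive numbers. The \emph{branches} of $\Gamma$ are the connected components of $\Gamma\setminus\{o\}$. Auxiliary graphs will carry positive edge weights $w$. On $\Gamma$ itself $w\equiv1$.

Let $X$ be an open subset of a weighted metric graph, and form $L^2(X)$ with the measure $w\,dx$. Let $Q(X)$ be the closure of the continuous, edgewise $H^1$ functions of compact support in $X$, for the norm $(\int(|f'|^2+|f|^2)w\,dx)^{1/2}$. We write $\Delta_X$ for the nonnegative self-adjoint operator of the form $\int|f'|^2w\,dx$ on $Q(X)$. The Laplacian of $\Gamma$ is
\[
\Delta=\Delta_{\Gamma\setminus\{o\}}=\bigoplus_{\text{branches }K}\Delta_K .
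\]
It has a Dirichlet condition at $o$ and Kirchhoff conditions at the other vertices. If the edge lengths are bounded below, a radial cutoff shows that it is the operator of \cite{BL}.

When $X$ is an interval $I$ with a step function $g$ as weight, we write $H(I,g)$ for $\Delta_X$. This is the operator $-g^{-1}(gu')'$ in $L^2(I,g\,dt)$, with a Dirichlet (Friedrichs) condition at an endpoint not in $I$ and a Neumann condition at an endpoint in $I$.

\begin{defn}
A \emph{channel} is a subspace of $L^2(X)$ of the form
\[
\{f\in L^2(X): f(x)=u(|x|)\eta(x)\text{ for some measurable }u\},\qquad \eta\in L^2(X).
\]
Equivalently, it is a cyclic subspace for multiplication by $|x|$. We call $\Delta_X$ \emph{decomposable} if $L^2(X)$ is an orthogonal sum of channels, each of which reduces $\Delta_X$.
\end{defn}

The decompositions in \cite{NS,Sol,BL,KN} are of this kind. The definition asks for no regularity of $\eta$ and says nothing about the restricted operators.

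\begin{defn}
Let $J=(0,h)$ with $h\le\infty$, or $J=(0,h]$ with $h<\infty$. A \emph{layered graph} $X$ over $J$ consists of the following.
\begin{itemize}
\item \emph{Levels} $0=t_0<t_1<\cdots$. Either they end with $t_N=h<\infty$, or they increase to $h\notin J$, in which case we put $N=\infty$ and $t_\infty=h$.
\item For $0\le n<N$, a finite nonempty set $E_n$ of weighted edges, each a copy of $(t_n,t_{n+1})$.
\item For each $t_n\in J$, a finite set $S_n$ of vertices.
\end{itemize}
An edge $e\in E_n$ is attached to a vertex $e^-\in S_n$ if $t_n\in J$, and to a vertex $e^+\in S_{n+1}$ if $t_{n+1}\in J$. Every vertex is required to be $e^+$ for some $e$. We write $|x|\in J$ for the coordinate of $x\in X$.
\end{defn}

We identify layered graphs that differ by inserting a level of vertices of degree two. A branch $K$ is layered as soon as the ball $\{y\in K\cup\{o\}:|y|\le|x|\}$ is compact for every $x\in K$. Indeed, $|\cdot|$ has slope $\pm1$ on each edge, apart from at most one interior maximum, and one takes as levels its values at the vertices and at these maxima. This applies in particular whenever the edge lengths are bounded below.

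For a layered graph, an \emph{interval} means a nonempty subinterval $I$ of $J$ that is open in $J$, and $X_I=\{x\in X:|x|\in I\}$. Put $\omega=N$ if $h\notin J$. Put $\omega=N+1$ and $t_\omega=\infty$ if $h\in J$. The intervals bounded by levels are then
\[
I_{a,b}=J\cap(t_a,t_b),\qquad 0\le a<N,\quad a<b\le\omega .
\]
Let $c(a,b)$ be the number of components of $X_{I_{a,b}}$. For $t\in(t_n,t_{n+1})$, let $g(t)$ be the total weight of $E_n$. Let $w^-(v)$ and $w^+(v)$ be the total weights of the edges with $e^+=v$ and with $e^-=v$, respectively. Consider the condition
\begin{itemize}
\item[(P1)] For $1\le n<N$, the ratio $w^+(v)/w^-(v)$ is the same for all $v\in S_n$.
\end{itemize}
The common ratio must be $g(t_n+)/g(t_n-)$. Consequently, if $A$ is a union of components of $X_I$, then its share of the sphere,
\[
p(A)=\frac1{g(t)}\sum_{x\in A,\ |x|=t}w(x),
\]
is the same for all $t\in I$ that are not levels. In particular, a nonempty $A$ meets every sphere with radius in $I$.

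\begin{defn}
A layered graph is \emph{proportional} if it satisfies (P1) and
\begin{itemize}
\item[(P2)] Let $I,I'$ be intersecting intervals, and let $C,C'$ be components of $X_I,X_{I'}$ lying in the same component $D$ of $X_{I\cup I'}$. Then $p(C\cap C')\,p(D)=p(C)\,p(C')$.
\end{itemize}
\end{defn}

\begin{defn}
Let $C$ be a component of $X_I$, and let $\theta_1,\dots,\theta_k>0$ have sum $1$. To \emph{clone} $C$ is to replace it by $k$ disjoint copies, each attached to $X\setminus C$ at the same points as $C$, and to multiply the weights on the $j$th copy by $\theta_j$.

A layered graph is \emph{obtained from an interval by cloning} if it results from $J$, with some step weight, by a sequence of such operations. The sequence may be infinite, provided that $h\notin J$ and the left endpoints of the intervals used tend to $h$.
\end{defn}

\subsection{The Main Results}

\begin{thm}\label{main}
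For a connected, locally finite rooted metric graph $\Gamma$, the following are equivalent.

$(i)$ $\Delta$ is decomposable.

$(ii)$ Every branch of $\Gamma$ is a proportional layered graph.

$(iii)$ Every branch of $\Gamma$ is obtained from an interval by cloning.

\noindent If these hold and $K$ is a branch, then with $g(t)=\#\{x\in K:|x|=t\}$,
\begin{equation}\label{dec}
\Delta_K\cong\bigoplus_{a,b}H(I_{a,b},g)^{\oplus m(a,b)},
\end{equation}
where
\begin{equation}\label{mult}
m(a,b)=c(a,b)-c(a-1,b)-c(a,b+1)+c(a-1,b+1).
\end{equation}
\end{thm}

Here and below, terms containing $a-1$ are dropped when $a=0$, and terms containing $b+1$ are dropped when $b=\omega$. The reducing subspaces are given in Proposition \ref{suff}, and Remark \ref{unique} shows that there are essentially no other decompositions.

For the second result we recall the setting of \cite{BL}. Let $G$ be an infinite, connected, locally finite simple rooted graph with no edges inside its combinatorial spheres $S_n$. Automorphisms are assumed to fix the root. The graph is \emph{spherically symmetric} if they act transitively on each $S_n$. It is \emph{family preserving} if it satisfies two conditions.
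\begin{itemize}
\item \emph{Backward:} if $u,v\in S_n$ have a common neighbor in $S_{n-1}$, then some automorphism maps $u$ to $v$ and fixes $S_0,\dots,S_{n-1}$ pointwise.
\item \emph{Forward:} if $u,v\in S_n$ have a common neighbor in $S_{n+1}$, then some automorphism maps $u$ to $v$ and fixes $S_{n+1},S_{n+2},\dots$ pointwise.
\end{itemize}
Let $q=(q_{a,b})$ be an array of positive integers, indexed by $0\le a<\infty$ and $a+2\le b\le\infty$, such that for each $a$ only finitely many entries differ from $1$. Define a graph $G(q)$ by
\[
S_n=\prod_{a<n<b}\{1,\dots,q_{a,b}\},
\]
joining $u\in S_n$ to $v\in S_{n+1}$ when they agree in all the coordinates they have in common.

\begin{thm}\label{fp}
Let $G$ be as above, and let $\Gamma$ be obtained by giving its edges any lengths that depend only on the generation. The following are equivalent.

$(i)$ $G$ is spherically symmetric and $\Delta$ is decomposable.

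$(ii)$ $G$ is isomorphic to some $G(q)$.

$(iii)$ $G$ is family preserving.

$(iv)$ $G$ satisfies the backward condition.

\noindent The array $q$ is then unique, and \eqref{dec} and \eqref{mult} hold for $\Gamma\setminus\{o\}$ in place of $K$, with
\begin{equation}\label{cq}
c(a,b)=\prod_{a'\le a,\ b'\ge b}q_{a',b'} .
\end{equation}
\end{thm}

For the last result, call $H(I,\gamma)$ \emph{adapted} to a layered graph if $I$ is an open interval between two levels and the weight $\gamma$ is constant between consecutive levels. The values of $\gamma$ are arbitrary positive numbers.

\begin{thm}\label{spec}
Let $X$ be a connected layered graph over $(0,h)$ whose nonzero levels are linearly independent over $\mathbb Q$.

$(i)$ If $N<\infty$, then $\Delta_X$ is decomposable if and only if it has the same eigenvalues, with multiplicities, as some finite direct sum of adapted operators.

$(ii)$ If $N=\infty$, then $\Delta_X$ is decomposable if and only if infinitely many of the balls $X_{(0,t_n)}$ have the spectral property in $(i)$.
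\end{thm}

The independence assumption cannot be removed (see Section 5.2).

\section{Proof of Theorem \ref{main}}

\subsection{Locally Constant Functions on Annuli}

Let $X$ be layered, and let $\cL(I)$ be the space of locally constant functions on $X_I$. We begin with an observation for the case $h\notin J$.
\begin{equation}\label{stab}
\text{For $s$ near $h$, the components of $X_{(\alpha,s)}$ are the traces of those of $X_{(\alpha,h)}$.}
\end{equation}
Indeed, every point of $X_{(\alpha,h)}$ is joined by a monotone path to a fixed sphere of radius slightly above $\alpha$. That sphere is finite, so finitely many compact paths make all the connections between its points.

Now assume (P1). For $t\in J$ not a level, let $\cE_t$ be the space of functions on $\{|x|=t\}$, with the inner product $g(t)^{-1}\sum w\,\xi\overline{\xi'}$. Give $\cL(I)$ the inner product $\sum_Cp(C)\phi(C)\overline{\phi'(C)}$, summed over the components of $X_I$. Restriction to a smaller interval is then an isometry, and so is restriction to $\cE_t$ for $t\in I$. We regard $\cL(I)$ as a subspace of $\cE_t$ and write $\Pi_I$ for the orthogonal projection onto it. For $t\in(t_n,t_{n+1})$ and $a\le n<b$, put
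\[
\Pi_a^-=\Pi_{I_{a,n+1}},\qquad \Pi_b^+=\Pi_{I_{n,b}} .
\]
The first family increases with $a$, the second decreases with $b$, and $\Pi^-_n=\Pi^+_{n+1}=1$.

\begin{lem}\label{comm}
Under (P1), the following are equivalent.

$(i)$ (P2) holds.

$(ii)$ For every $t$, the projections $\Pi_I$ with $t\in I$ commute.

$(iii)$ For every $t$, each $\Pi_a^-$ commutes with each $\Pi_b^+$.

\noindent In this case $\Pi_I\Pi_{I'}=\Pi_{I\cup I'}$.
\end{lem}

\begin{proof}
If $\phi\in\cL(I)$ and $\phi'\in\cL(I')$ agree on the sphere of radius $t$, then they agree on $X_{I\cap I'}$, because each of its components meets that sphere. Thus $\cL(I)\cap\cL(I')=\cL(I\cup I')$ in $\cE_t$. So $\Pi_I$ and $\Pi_{I'}$ commute exactly when their product is $\Pi_{I\cup I'}$, that is, when
\[
\langle 1_C,1_{C'}\rangle=\langle\Pi_{I\cup I'}1_C,1_{C'}\rangle
\]
for all components $C$ of $X_I$ and $C'$ of $X_{I'}$. If these lie in different components of $X_{I\cup I'}$, both sides vanish. Otherwise the two sides are $p(C\cap C')$ and $p(C)p(C')/p(D)$. Hence $(i)$ and $(ii)$ are equivalent, and they imply $(iii)$.

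Assume $(iii)$, and let $I_{a,b}$ be the smallest interval of this form containing $I$. Passing from $X_I$ to $X_{I_{a,b}}$ only prolongs edges, so $\Pi_I=\Pi_{I_{a,b}}=\Pi^-_a\Pi_b^+$. All such products commute.
\end{proof}

By \eqref{stab}, $\Pi_I=\Pi_{I\cap(0,s)}$ for $s$ near $h\notin J$. The lemma therefore gives
\begin{equation}\label{exh}
\text{if $X_{(0,s)}$ is proportional for a sequence $s\to h\notin J$, then so is $X$.}
\end{equation}

The next definition does not require (P1).

\begin{defn}
A \emph{frame} of a layered graph is a family of functions $\phi\in\cL(I_\phi)$, each $I_\phi$ being one of the $I_{a,b}$, with the following properties.
\begin{itemize}
\item[(F1)] For $n<N$, those with $(t_n,t_{n+1})\subseteq I_\phi$ restrict to an orthogonal basis of $\ell^2(E_n,w)$.
\item[(F2)] For $t_n\in J$, those with $t_n\in I_\phi$ restrict to a basis of $\C^{S_n}$.
\end{itemize}
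We extend $\phi$ by zero and put $g_\phi(t)=\sum_{|x|=t}w(x)|\phi(x)|^2$.
\end{defn}

\begin{lem}\label{frame}
If $X$ has a frame, then $\Delta_X$ is decomposable into the channels $F_\phi=\{u(|x|)\phi(x)\}\cap L^2(X)$, and its restriction to $F_\phi$ is unitarily equivalent to $H(I_\phi,g_\phi)$.
\end{lem}

\begin{proof}
By (F1), every function has a unique expansion $f(x)=\sum u_\phi(|x|)\phi(x)$ off the vertices, and
\[
\sum_{|x|=t}w|f|^2=\sum_\phi g_\phi(t)|u_\phi(t)|^2 .
\]
So $U:(u_\phi)\mapsto f$ is unitary from $\bigoplus L^2(I_\phi,g_\phi\,dt)$ onto $L^2(X)$. Each $\phi$ is constant on edges. Hence $f$ is edgewise $H^1$ if and only if each $u_\phi$ is $H^1$ between consecutive levels, and then the same identity holds for the derivatives.

By (F2), such an $f$ is continuous at the vertices of $S_n$ if and only if there are numbers $c_\phi$ such that its limits along all adjacent edges are given by $\sum_{t_n\in I_\phi}c_\phi\phi$. By (F1), this means that $u_\phi$ is continuous at $t_n$ when $t_n\in I_\phi$, and tends to $0$ when $t_n\notin I_\phi$ is an endpoint of $I_\phi$.

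Only finitely many $I_\phi$ start below a given level. It follows that $U^{-1}$ maps the compactly supported functions in $Q(X)$ into $\bigoplus Q(I_\phi)$, and that $U$ maps the compactly supported functions in each $Q(I_\phi)$ into $Q(X)$. Taking closures, $U$ identifies the two closed forms.
\end{proof}

\begin{prop}\label{suff}
Let $X$ be proportional, not necessarily connected, and put
\[
W_{a,b}=\cL(I_{a,b})\ominus\bigl(\cL(I_{a-1,b})+\cL(I_{a,b+1})\bigr).
\]
Then $\dim W_{a,b}=m(a,b)$, and any orthonormal bases of the spaces $W_{a,b}$ together form a frame with $g_\phi=g$ on $I_\phi$. In particular, $\Delta_X$ is decomposable and is given by \eqref{dec}.
\end{prop}

\begin{proof}
Fix $t\in(t_n,t_{n+1})$. For $a\le n<b$, Lemma \ref{comm} shows that the projection of $\cE_t$ onto $W_{a,b}$ is
\[
(\Pi_a^--\Pi_{a-1}^-)(\Pi_b^+-\Pi_{b+1}^+).
\]
Its trace is $m(a,b)$, since $\tr\Pi_a^-\Pi_b^+=c(a,b)$. These projections are mutually orthogonal, and their sum telescopes to $1$. (If $\omega=\infty$, then $\Pi_b^+=\Pi_\infty^+$ for large $b$ by \eqref{stab}.) This is (F1). If $t_{n+1}\in J$, the sum over $a\le n$ and $b\ge n+2$ is the projection onto $\cL(I_{n,n+2})\cong\C^{S_{n+1}}$, which is (F2). Finally, $\|\phi\|=1$ means that $g_\phi=g$.
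\end{proof}

\subsection{Projections onto Channels}

\begin{lem}\label{branch}
$\Delta$ is decomposable if and only if $\Delta_K$ is decomposable for every branch $K$.
\end{lem}

\begin{proof}
One direction is clear. For the other, let $P_r$ be the projections onto the channels of a decomposition of $\Delta$, with generators $\eta_r$. Let $\mathcal M$ be the $*$-algebra generated by the bounded functions of $\Delta$ and of $|x|$. It leaves $L^2(K)$ invariant. Choose a maximal orthogonal family of nonzero $\mathcal M$-invariant channels in $L^2(K)$, and let $P$ be the projection onto their orthogonal complement in $L^2(K)$.

If $P\neq0$, then $PP_r\ne0$ for some $r$. This operator commutes with $\mathcal M$, and hence so does the partial isometry $V$ in its polar decomposition. The range of $V$ is then a nonzero $\mathcal M$-invariant channel, generated by $V\eta_r$ and contained in the range of $P$. This contradicts maximality.
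\end{proof}

\begin{lem}\label{const}
Let $X$ be layered, and let $P$ be the projection onto a channel that reduces $\Delta_X$. Then $P$ acts on all the spheres with radius in $(t_n,t_{n+1})$ by one orthogonal projection of $\ell^2(E_n,w)$, of rank at most one. This action maps each $\cL(I)$ into itself.
\end{lem}

\begin{proof}
On the sphere of radius $t$, the operator $P$ acts as the projection $P(t)$ onto the span of the restriction of $\eta$. For $u\in C_c^\infty(t_n,t_{n+1})$ and $\xi\in\C^{E_n}$, the function $u(t)\xi$ lies in the domain of $\Delta_X$. Since $P$ commutes with $\Delta_X$, we get $(uP(\cdot)\xi)''=u''P(\cdot)\xi$ as distributions. Taking $u=1$ on a subinterval gives $P''=0$ there, and taking $u=t$ then gives $P'=0$.

Let $\phi\in\cL(I)$, and let $u$ be smooth with compact support in $I$. Then $u(|x|)\phi\in Q(X)$. As $P$ preserves $Q(X)=D(\Delta_X^{1/2})$, the function $u(|x|)P\phi$ is continuous. So $P\phi$ is continuous on $X_I$ and constant on edges.
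\end{proof}

\begin{prop}\label{nec}
If $X$ is layered and connected and $\Delta_X$ is decomposable, then $X$ is proportional.
\end{prop}

\begin{proof}
Let $P_r$ be the projections onto the channels. On each $\ell^2(E_n,w)$ the nonzero ones have rank one, and they add up to the identity. By connectedness, $\cL(J)$ consists of the constants, so $P_r1$ is constant for each $r$ and nonzero for some $r$. This $P_r$ must be the weighted average over spheres.

Let $v\in S_n$ with $1\le n<N$, and take $f\in Q(X)$ equal to $1$ at $v$ and to $0$ on the rest of $S_n$. Continuity of $P_rf$ gives
\[
\frac{w^-(v)}{g(t_n-)}=\frac{w^+(v)}{g(t_n+)},
\]
which is (P1). By Lemma \ref{const}, each $\Pi_I$ commutes with every $P_r$ on $\cE_t$. The $\Pi_I$ are therefore diagonal in a common basis, and Lemma \ref{comm} gives (P2).
\end{proof}

\begin{rem}\label{unique}
In this proof each $P_r$ preserves $W_{a,b}$, so $W_{a,b}$ is the orthogonal sum of the spaces $P_rW_{a,b}$, which have dimension at most one. Thus every decomposition of $\Delta_X$ comes from Proposition \ref{suff}, up to merging channels $F_\phi$ whose intervals are disjoint.
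\end{rem}

\subsection{Cloning}

\begin{prop}\label{clone}
A connected layered graph is proportional if and only if it is obtained from an interval by cloning.
\end{prop}

\begin{proof}
An interval is proportional. So, by \eqref{exh}, for the ``if'' part it is enough to show that a single cloning preserves proportionality. Let $X'$ come from a proportional $X$ by cloning a component $C$ of $X_{I_0}$. The function $g$ and the ratios $w^+/w^-$ do not change, so $X'$ satisfies (P1). We have
\[
\cE'_t=\cE_t\oplus(\cE_t^C\otimes\Theta),
\]
where $\cE_t^C\subseteq\cE_t$ consists of the functions supported in $C$, and $\Theta$ is the orthogonal complement of the constants in $\ell^2(\{1,\dots,k\},\theta)$.

If $I\subseteq I_0$, the components of $X_I$ inside $C$ are copied and the others are unchanged. Hence $\Pi'_I=\Pi_I\oplus(\Pi_I|_{\cE_t^C}\otimes1)$. If $I\not\subseteq I_0$, then from every point of $C\cap X_I$ a monotone path in $X_I$ leads to the boundary of $C$. The copies of this path have a common endpoint, so all copies of the point lie in one component of $X'_I$. Hence $\Pi'_I=\Pi_I\oplus0$. These projections commute, and Lemma \ref{comm} applies.

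Conversely, let $X$ be connected and proportional. Given a family $\mathcal U$ of intervals $I_{a,b}$, identify $x,y\in X$ if $|x|=|y|$ and they lie in the same component of $X_I$ for every $I\in\mathcal U$ containing $|x|$. Identified edges have identified endpoints. So the quotient $X^{\mathcal U}$ is a layered graph, in which we give each edge the total weight of its class. For $\mathcal U=\{I_{0,\omega}\}=\{J\}$ it is the interval $J$ with weight $g$.

Add the remaining intervals to $\mathcal U$ in order of increasing $a$ and, for fixed $a$, of decreasing $b$. If $\omega=\infty$, then by \eqref{stab} all $I_{a,b}$ with $b$ large can be added at once after $I_{a,\infty}$, with no effect on the quotient. Each $a$ thus takes finitely many steps, after which the quotient agrees with $X$ over $(0,t_{a+1})$. If $N<\infty$, the last quotient is $X$. It remains to show that adding one interval $I=I_{a,b}$ amounts to finitely many clonings over $I$.

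Nothing changes outside $I$. For a component $C$ of $X_I$, let $C^-$ and $C^+$ be the components of $X_{I_{a-1,b}}$ and $X_{I_{a,b+1}}$ containing it. We read $C^-=X$ if $a=0$, and $C^+=X$ if $b=\omega$. The sets $Y=C^-\cap C^+\cap X_I$ partition $X_I$ into unions of components. Fix one of them and a radius $t\in I$, and let $n$ be the least index with $t<t_n$.

Every interval already in $\mathcal U$ that contains $t$ contains $I_{a-1,n}$ or $I_{a,b+1}$, and these two, when defined, belong to $\mathcal U$. So the old classes of radius $t$ that meet $Y$ are the traces on the sphere of the sets $A\cap Y$, where $A\subseteq C^-$ is a component of $X_{I_{a-1,n}}$ (with $A=X$ if $a=0$). The new classes are the traces of the sets $A\cap C$, where $C$ is a component of $Y$. By (P2),
\[
p(A\cap C)=\frac{p(A)p(C)}{p(C^-)}>0,\qquad\text{and so}\qquad \frac{p(A\cap C)}{p(A\cap Y)}=\frac{p(C)}{p(Y)} .
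\]
Thus the new image of each $C\subseteq Y$ maps bijectively onto the old image of $Y$. This map respects incidence, and the new weights are the old ones multiplied by $p(C)/p(Y)$. In particular the old image of $Y$ is connected, so it is a component of the old quotient over $I$. The new quotient is obtained by cloning each of these components once.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The following is needed only if $\Gamma$ has a noncompact closed ball. It is proved in the appendix.

\begin{prop}\label{proper}
If $K$ is a branch of $\Gamma$ and $\Delta_K$ is decomposable, then $K$ is layered.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{branch} and Propositions \ref{proper} and \ref{nec} show that $(i)$ implies $(ii)$. Proposition \ref{suff} gives the converse, together with \eqref{dec} and \eqref{mult}. Proposition \ref{clone} is the equivalence of $(ii)$ and $(iii)$.
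\end{proof}

\section{Recovering the Decomposition from the Spectrum}

We now prove Theorem \ref{spec}. The ``only if'' statements follow from Propositions \ref{nec} and \ref{suff}, since balls in a proportional graph are proportional. By \eqref{stab}, large balls in $X$ are connected. So the ``if'' part of $(ii)$ follows from that of $(i)$, the same two propositions, and \eqref{exh}.

Assume therefore that $N<\infty$ and that $\Delta_X$ is isospectral with a finite sum of adapted operators. This sum is the Laplacian of a disjoint union $\widetilde X$ of weighted intervals, which we subdivide at the levels. A tilde marks objects belonging to $\widetilde X$. In both graphs, an edge end that is not attached to a vertex is called \emph{free}. We shall construct a frame of $X$, which suffices by Lemma \ref{frame}.

\subsection{Step 1 - Freeing the lengths}

For $s=(s_0,\dots,s_{N-1})\in(0,\infty)^N$, let $M(s)$ be the matrix, indexed by the vertices, of the positive definite form
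\[
\sum_n\sum_{e\in E_n}w(e)\,\frac{(|f(e^-)|^2+|f(e^+)|^2)\cosh s_n-2\,\mathrm{Re}\,f(e^-)\overline{f(e^+)}}{\sinh s_n},
\]
where $f=0$ at free ends. If the edges of $E_n$ are given length $s_n$, this form is the minimum of $\int(|f'|^2+|f|^2)w\,dx$ over all extensions of $f$ to the edges. We claim that
\begin{equation}\label{detM}
\det M(s)=\mathrm{const}\cdot\det\widetilde M(s)\qquad\text{for all }s.
\end{equation}

We use the secular determinant of \cite{KS,BK}. Consider the space of functions on the set of edge ends. Let $Z$ exchange the two ends of each $e\in E_n$ and multiply by $e^{-s_n}$. Put $w(v)=w^-(v)+w^+(v)$. For a function $f$ on the vertices, let $\iota f$ equal $\sqrt{w(e)/w(v)}f(v)$ at an end of $e$ attached to $v$, and $0$ at free ends. Then $\iota$ is an isometry and $\sigma=2\iota\iota^*-1$ is unitary. The identity $\det(1-AB)=\det(1-BA)$ gives
\begin{equation}\label{sec}
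\begin{split}
\Psi(s):=\det(1-\sigma Z)&=\det(1+Z)\det\bigl(\iota^*(1-Z)(1+Z)^{-1}\iota\bigr)\\
&=\frac{\det M(s)}{\prod_vw(v)}\prod_n(1-e^{-2s_n})^{|E_n|}.
\end{split}
\end{equation}
This is a polynomial in the variables $e^{-s_n}$. It has constant term $1$, and degree $2|E_n|$ in $e^{-s_n}$ because $\det\sigma\ne0$.

Let $l_n=t_{n+1}-t_n$ and $k\neq0$. Write a solution of $-f''=k^2f$ on each edge as $\sqrt w f(y)=\alpha e^{iky}+\beta e^{ik(l_n-y)}$. The conditions at the vertices and free ends say that the vector of amplitudes is fixed by $\sigma Z$, taken at $s=-ikl$. For real $k$ this matrix is unitary, and its eigenphases have positive derivatives in $k$. Hence the zeros $k\ne0$ of $\Psi(-ikl)$ are the square roots of the eigenvalues, and their orders are the multiplicities.

The same holds for $\widetilde\Psi$. By Hadamard's factorization theorem, $\Psi(\kappa l)/\widetilde\Psi(\kappa l)=c\kappa^je^{d\kappa}$. The ratio tends to $1$ as $\kappa\to+\infty$, so it is identically $1$. The $l_n$ are rationally independent, so distinct monomials give distinct exponentials in $\kappa$, and $\Psi=\widetilde\Psi$ as polynomials. In particular $|E_n|=|\widetilde E_n|$, and \eqref{detM} follows.

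\subsection{Step 2 - Passing to smaller balls}

For $\Lambda\subseteq\{0,\dots,N-1\}$, let $L_\Lambda$ be the matrix of the form $\sum_{n\in\Lambda}\sum_{e\in E_n}w(e)|f(e^+)-f(e^-)|^2$. Take $s_n=\varepsilon$ for $n\in\Lambda$ and $s_n=1$ otherwise. Then $M=\varepsilon^{-1}L_\Lambda+M'+O(\varepsilon)$, with $M'\geq0$ and $L_\Lambda+M'>0$. So $\det M$ is of exact order $\varepsilon^{-\rank L_\Lambda}$, and \eqref{detM} gives $\rank L_\Lambda=\rank\widetilde L_\Lambda$.

Let $1\le n<N$. For $\Lambda=\{0,\dots,n-1\}$ the rank is $|S_1|+\dots+|S_n|$, because an inward path joins every vertex to a free end. The same is true in $\widetilde X$, so $|S_n|=|\widetilde S_n|$ for all $n$. For $\Lambda=\{n,\dots,N-1\}$ the rank in $\widetilde X$ is $|S_n|+\dots+|S_{N-1}|$. The rank in $X$ would be smaller if some $v\in S_n$ had no outward edge. Thus $w^+(v)>0$ for every vertex of $X$.

Let $M_n$ be the principal submatrix of $M$ indexed by $S_1\cup\dots\cup S_n$, with $\det M_0=1$. It depends on $s_n$ only through the diagonal terms $w^+(v)\coth s_n$, $v\in S_n$. So $\det M_n$ is a polynomial in $\coth s_n$ whose leading coefficient is a positive constant times $\det M_{n-1}$. Starting from \eqref{detM} and descending, we obtain
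\begin{equation}\label{detMn}
\det M_n=\mathrm{const}\cdot\det\widetilde M_n,\qquad 0\le n<N .
\end{equation}

\subsection{Step 3 - Separating the Weyl functions}

Fix $1\le n<N$. The \emph{type} of a weight $\gamma$ on $(t_a,t_n)$, constant between levels, is the list $j=(a;\rho_{a+1},\dots,\rho_{n-1})$, where $\rho_k=\gamma(t_k+)/\gamma(t_k-)$. Give the $k$th piece the length $s_k$, and put $\tau_k=\tanh s_k$. Let $u\ne0$ solve $(\gamma u')'=\gamma u$ and vanish at the left endpoint. Let $z_k$ be the value of $u/u'$ at the start of the $k$th piece, and $\mu_j$ the value of $u'/u$ at the right endpoint. Then
\[
z_a=0,\qquad z_{k+1}=\rho_{k+1}\frac{z_k+\tau_k}{1+z_k\tau_k},\qquad \mu_j=\frac{1+z_{n-1}\tau_{n-1}}{z_{n-1}+\tau_{n-1}}>0 .
\]

\begin{lem}\label{pencil}
Let $j$ range over finitely many distinct types. Suppose that constant matrices $A_j\ge0$ and numbers $\beta_j$ satisfy $\tr\bigl((\sum\mu_jA_j)^2\bigr)=\sum\beta_j\mu_j^2$ for all $s$. Then $A_iA_j=0$ for $i\ne j$.
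\end{lem}

\begin{proof}
The rational function $z_{n-1}$ of $\tau_0,\dots,\tau_{n-2}$ determines the type. Indeed, it vanishes identically only if $a=n-1$. Otherwise its values at $\tau_{n-2}=1$ and $\tau_{n-2}=0$ are $\rho_{n-1}$ and $\rho_{n-1}z_{n-2}$, and we proceed inductively. It also vanishes at the origin, so it is not identically $1$.

We can therefore fix $\tau_0,\dots,\tau_{n-2}\in(0,1)$ so that the values of $z_{n-1}$ for our types are distinct and different from $1$. As functions of $\tau_{n-1}$, the $\mu_j$ then have one simple pole each, at distinct points. Comparing double poles in the hypothesis gives $\beta_j=\tr A_j^2$. What remains is $\sum_{i\ne j}\mu_i\mu_j\tr A_iA_j=0$. Since $\mu_j>0$ for positive $s$, and $\tr A_iA_j=\|A_i^{1/2}A_j^{1/2}\|_{HS}^2$, the lemma follows.
\end{proof}

\subsection{Step 4 - Building the frame}

Any orthogonal basis of $\ell^2(E_0,w)$ is a frame of $X_{(0,t_1)}$. Suppose that $X_{(0,t_n)}$ has a frame, where $1\le n<N$. It remains a frame when the lengths are changed. Normalize the elements whose interval ends at $t_n$ by $g_\phi(t_n-)=1$, and sort them by the type of $g_\phi$. Let $P_j$ be the projection of $\ell^2(E_{n-1},w)$ onto the span of those of type $j$, so that $\sum P_j=1$. Define
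\[
B:\ell^2(S_n,w^+)\to\ell^2(E_{n-1},w),\qquad (B\psi)(e)=\psi(e^+),\qquad A_j=B^*P_jB .
\]

The Schur complement of $M_{n-1}$ in $M_n$, evaluated at $\psi$, is $\|\psi\|^2\coth s_n$ plus the minimum of $\int(|f'|^2+|f|^2)w\,dx$ over the functions on $X_{(0,t_n)}$ with boundary values $0$ at the bottom and $B\psi$ at the top. Expanding $f$ in the frame, as in Lemma \ref{frame}, splits this minimum into one-dimensional problems. Its value is $\sum_j\mu_j\|P_jB\psi\|^2$. Hence
\[
\frac{\det M_n}{\det M_{n-1}}=\mathrm{const}\cdot\det\Bigl(\coth s_n+\sum_j\mu_jA_j\Bigr).
\]
For $\widetilde X$ the same ratio is a constant times $\prod_r(\coth s_n+c_r\mu_{j(r)})$. Here $r$ runs over the intervals containing $t_n$, $j(r)$ is the type of the weight $\gamma_r$ below $t_n$, and $c_r=\gamma_r(t_n-)/\gamma_r(t_n+)$. By \eqref{detMn}, the eigenvalues of $\sum\mu_jA_j$ are the numbers $c_r\mu_{j(r)}$. Lemma \ref{pencil} applies, with $A_j=0$ for types that do not occur in the frame, and gives $A_iA_j=0$ for $i\neq j$.

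Choose an orthogonal basis of $\ell^2(S_n,w^+)$ consisting of joint eigenvectors $\psi$ of the $A_j$. Since $\sum A_j=B^*B$ is invertible, each $\psi$ has $A_j\psi\ne0$ for exactly one $j$. For $i\ne j$ we have $\|P_iB\psi\|^2=\langle A_i\psi,\psi\rangle=0$, so $B\psi$ lies in the range of $P_j$. The vectors $B\psi$ are mutually orthogonal, because the $\psi$ are orthogonal eigenvectors of $B^*B$. Scale them to have norm one.

Frame elements of one type have the same interval and the same $g_\phi$. Transforming them by a unitary matrix therefore gives another frame. So we may assume that each $B\psi$ is the restriction to $E_{n-1}$ of a frame element. Extend this element by the value $\psi(v)$ at each $v\in S_n$ and on the edges leaving $v$ outward. The extensions are locally constant, they restrict to a basis of $\C^{S_n}$, and they are nonzero and orthogonal in $\ell^2(E_n,w)$. Complete them to an orthogonal basis of $\ell^2(E_n,w)$ by new elements with interval $(t_n,t_{n+1})$. The result is a frame of $X_{(0,t_{n+1})}$. By induction $X$ has a frame, and Theorem \ref{spec} is proved. \qed

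\section{Examples}

\subsection{Family Preserving Graphs}

\begin{proof}[Proof of Theorem \ref{fp}]
The graph $X=\Gamma\setminus\{o\}$ is layered, with $\omega=\infty$ and with the combinatorial spheres as the sets $S_n$. Let $\cC_{a,b}$ be the set of components of $X_{I_{a,b}}$. If $b\ge a+2$, each of these meets $S_{a+1}$.

$(i)\Rightarrow(ii)$. The branches are proportional by Theorem \ref{main}, and the automorphisms permute them transitively. Hence $X$ is proportional. Moreover $p(C)=1/c(a,b)$ for all $C\in\cC_{a,b}$. This follows from transitivity on $S_{a+1}$ if $b\ge a+2$, and from $w\equiv1$ if $b=a+1$. Consider the inclusion map into the fiber product,
\begin{equation}\label{fib}
\cC_{a,b}\longrightarrow\cC_{a-1,b}\times_{\cC_{a-1,b+1}}\cC_{a,b+1},
\end{equation}
where the sets that are undefined for $a=0$ or $b=\infty$ are single points. By (P2), all its fibers have the same positive size, which we call $q_{a,b}$. Number the elements of each fiber from $1$ to $q_{a,b}$. This defines a locally constant function $\xi_{a,b}$ on $X_{I_{a,b}}$.

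We claim that the functions $\xi_{a',b'}$ with $a'\le a$ and $b'\ge b$ identify $\cC_{a,b}$ with the product of their ranges. We use induction on $a$. For $b=\infty$ the claim follows from \eqref{fib}. For large finite $b$, \eqref{stab} gives $\cC_{a',b'}\cong\cC_{a',\infty}$, and so $q_{a',b'}=1$, for all $a'\le a$ and all finite $b'\geq b$. The claim for such $b$ thus reduces to the case $b=\infty$. For the remaining $b$ it follows from \eqref{fib} by downward induction.

Now $\cC_{n-1,n+1}=S_n$ and $\cC_{n,n+1}=E_n$. So \eqref{fib} says that $u\in S_n$ and $v\in S_{n+1}$ are joined by $q_{n,n+1}$ edges if their common coordinates agree, and by none otherwise. As $G$ is simple, $q_{n,n+1}=1$ and $G\cong G(q)$.

$(ii)\Rightarrow(iii)$. Permuting the values of one coordinate gives an automorphism of $G(q)$. Two vertices of $S_n$ with a common neighbor in $S_{n-1}$ differ only in coordinates $(n-1,b)$, which do not occur in earlier spheres. Two with a common neighbor in $S_{n+1}$ differ only in coordinates $(a,n+1)$, which do not occur in later spheres.

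$(iii)\Rightarrow(iv)$ is trivial.

$(iv)\Rightarrow(i)$. Let $\mathcal A_k$ be the group of automorphisms fixing $S_0,\dots,S_k$ pointwise. Applying the backward condition one step at a time shows that $\mathcal A_k$ is transitive on the outward paths of a given length from a given vertex of $S_k$. The case $k=0$ gives spherical symmetry, and with it (P1).

Let $t\in(t_n,t_{n+1})$ and $a<n$. We show that $\cL(I_{a,n+1})\subseteq\cE_t$ is the space of $\mathcal A_{a+1}$-invariant functions. Each element of $\cC_{a,n+1}$ meets $S_{a+1}$, so it is mapped to itself by $\mathcal A_{a+1}$. Conversely, by the transitivity just noted, an invariant function takes a single value $\phi(x)$ on the edges of $E_n$ that can be reached outward from $x\in X_{I_{a,n+1}}$. The function $\phi$ is constant along outward paths, hence locally constant.

Thus $\Pi^-_a$ is the average over the finite group that $\mathcal A_{a+1}$ induces on $E_n$. Every automorphism commutes with $\Pi_b^+$, and so $\Pi_a^-$ does too. Lemma \ref{comm} and Proposition \ref{suff} now show that $\Delta$ is decomposable and that \eqref{dec} and \eqref{mult} hold for $X$.

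Finally we check \eqref{cq}, which determines $q$ and so proves uniqueness. A choice of values for all the coordinates of $G(q)$ defines a ray from the root. Changing the coordinate $(a',b')$ alters the ray only over $I_{a',b'}$. Unless $I_{a',b'}\supseteq I_{a,b}$, the two rays therefore pass through the same element of $\cC_{a,b}$. The coordinates with $I_{a',b'}\supseteq I_{a,b}$ are locally constant on $X_{I_{a,b}}$, so their values label its components.
\end{proof}

A radial tree with branching numbers $b_0,b_1,\dots$ has $q_{a,\infty}=b_a$, all other entries being $1$. Then $m(0,\infty)=b_0$ and $m(a,\infty)=b_0\cdots b_{a-1}(b_a-1)$ for $a\geq1$, as in \cite{NS,Sol}. An antitree has $q_{n-1,n+1}=|S_n|$. This gives $m(0,\infty)=1$, $m(n-1,n+1)=|S_n|-1$ and $m(n,n+1)=(|S_n|-1)(|S_{n+1}|-1)$, as in \cite{KN}.

\subsection{Other Graphs}

\paragraph{Decompositions without spherical symmetry.}
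Join $o$ to a vertex $v$ by an edge of length $1$, and attach three half-lines to $v$. Glue two of them together at distances $1=r_0<r_1<\cdots\to\infty$ from the root. To obtain this graph from a half-line, clone over $(1,\infty)$ with proportions $\frac13,\frac23$, and then clone the heavier copy over each $(r_k,r_{k+1})$ with proportions $\frac12,\frac12$. With $g=1$ on $(0,1)$ and $g=3$ afterwards,
\[
\Delta\cong H((0,\infty),g)\oplus H((1,\infty),1)\oplus\bigoplus_{k\ge0}H((r_k,r_{k+1}),1).
\]
No subdivision of this graph is spherically symmetric.

\paragraph{Edges inside a sphere.}
By (P1), if $\Delta$ is decomposable then $|\cdot|$ has no local maximum on a branch with infinitely many vertices. Such a branch therefore has no leaves, and no edge whose endpoints are equidistant from the root. So the exclusion of edges inside spheres in \cite{BL} cannot be avoided.

\paragraph{A path commuting graph.}
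Let $S_1$ and $S_2$ have three vertices each, let the edges between them form a hexagon, and attach a half-line to each vertex of $S_2$. This graph is strongly path commuting \cite[Figure 5]{BrKe}, so its discrete Laplacian decomposes. Give it any lengths that depend only on the generation. The open stars of two opposite vertices of the hexagon are disjoint components of $X_{I_{0,2}}$ and $X_{I_{1,3}}$, while $X_{I_{0,3}}$ is connected. Hence (P2) fails and $\Delta$ is not decomposable.

\paragraph{Rationally dependent levels.}
Let all edges have length $1$. Join $o$ to $u_1$ by one edge and to $u_2$ by two edges, join $u_1$ and $u_2$ to a vertex $v$, and attach a half-line to $v$. Then (P1) fails. Nevertheless, the ball of integer radius $N\ge3$ is isospectral with
\[
H((0,N),\gamma)\oplus H((0,2),1)\oplus H((0,1),1),
\]
where $\gamma$ takes the successive values $\frac{14}5,2,1,1,\dots$. To see this, take all $s_n$ equal to $\kappa$ and eliminate the two vertices of level $1$ from $M$ and from $\widetilde M$. In each case this produces a constant times $\coth^2\kappa$. The remaining matrices coincide, because $\frac12+\frac13=2^2/(\frac{14}5+2)$. The numbers $|E_n|$ also agree, so by \eqref{sec} the secular determinants have the same zeros. Thus Theorem \ref{spec} fails without rational independence.

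\section{Appendix - Proof of Proposition \ref{proper}}

\begin{proof}
Let $T>0$ be the supremum of the radii of the compact closed balls about $o$ in $K\cup\{o\}$. It is enough to show that $|x|<T$ on $K$. Suppose not. Then $T<\infty$, and $X=\{x\in K:|x|<T\}$ is a layered graph over $(0,T)$ with finitely many components. Since $K$ is connected, each of them has a boundary point at distance $T$ from the root. Each therefore meets every sphere with radius in $(0,T)$.

The closure of $X$ is not compact, for otherwise local finiteness would give a compact ball of radius greater than $T$. So some component $C$ of $X$ contains infinitely many vertices of $\Gamma$. By K\"onig's lemma, $C$ contains an outward path through infinitely many of them. This path has finite length and leaves every compact set. Convergence in $Q(K)$ implies uniform convergence along it, so every function in $Q(K)$ tends to $0$ along it. We construct one that does not.

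Let $P_r$ be the projections onto the channels. The proof of Lemma \ref{const} uses only test functions supported in $X$, so its conclusions hold for the action of $P_r$ on $X$. The finite-dimensional space $\cL=\cL((0,T))$ is thus the direct sum of finitely many nonzero spaces $P_r\cL$. A nonzero element of $P_r\cL$ is nonzero on every sphere in $X$, and so spans the range of $P_r$ there. Let $P$ be the sum of these finitely many $P_r$. It preserves $Q(K)$, and on each sphere in $X$ it is the projection onto $\cL$. In particular,
\[
(Pf)(x)=\frac1{g_C(|x|)}\sum_{y\in C,\ |y|=|x|}f(y)\qquad\text{for almost every }x\in C,
\]
where $g_C(t)=\#\{y\in C:|y|=t\}$.

Let $x_0$ be a boundary point of $C$ with $|x_0|=T$. For small $\delta$, there is a segment in $C$ that ends at $x_0$, lies over $(T-\delta,T)$, and is contained in an edge of $\Gamma$. For smooth $f$ supported in this segment, $Pf=f/g_C$ is continuous on it. Hence the step function $g_C$ equals a constant $\nu$ on $(T-\delta,T)$.

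Now take $f\in Q(K)$ with $f\ge0$ and $f=1$ near $x_0$. Then $Pf\ge1/\nu$ at all points of $C$ with $|x|$ close to $T$. So $Pf\in Q(K)$ does not tend to $0$ along the path, a contradiction.
\end{proof}

\end{document}
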